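\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=1pt}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\sH}{\mathsf H}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
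\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\numberwithin{equation}{section}

\title{Existence of multisecant spaces and the geometry of $m$-regular morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a complex projective variety of dimension $n$. A morphism $X\to\Gr(k,V)$ is $m$-regular if the subspaces attached to any $m$ distinct points are independent. We prove that this forces $\dim V\ge m(n+k-1)$ unless $(m,k)=(2,1)$. For smooth $X$ we obtain an existence theorem of Brill--Noether type in every dimension: $m$ distinct points with a span of prescribed dimension exist as soon as the expected dimension of the set of such tuples is at least $m$. K3 surfaces and complete intersections show that this threshold cannot be lowered. As applications, every $n$-fold in $\PP^{3n-2}$ has a trisecant line, the $m$-th Terracini locus is nonempty whenever $m(n+1)\le\dim V<2mn$, and Day's lower bound $3n$ for skew embeddings is raised to $4n-1$.
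\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We work over $\CC$, and varieties are irreducible and reduced. Any $m$ points of the rational normal curve in $\PP^{m-1}$ are linearly independent. Li, Li and Russo \cite{LLR} study the analogue of this property in Grassmannians. Let $X$ be a projective variety of dimension $n\ge1$, let $V$ be a vector space of dimension $N$, and let
\[
f\colon X\longrightarrow\Gr(k,V),\qquad x\longmapsto U_x\subset V,
\]
be a morphism. It is \emph{$m$-regular} if $U_{x_1}+\cdots+U_{x_m}$ has dimension $mk$ for all pairwise distinct $x_1,\dots,x_m$. They prove that in the critical case $N=mk$ the source is a smooth rational curve. So $mk$ is the critical dimension only for curves, and one is led to ask what replaces it when $n>1$. This is the first case of a classical question: when must a projective variety contain $m$ distinct points whose span has dimension at most $s$?

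For $s<\min\{mk,N\}$, the locus in $X^m$ where $\dim(U_{x_1}+\cdots+U_{x_m})\le s$ has expected dimension
\[
\delta=mn-(mk-s)(N-s).
\]
The theorem of Fulton and Lazarsfeld \cite{FL} on degeneracy loci does not decide the question. The relevant bundle on $X^m$ is not ample, and the locus always contains tuples with repeated points. These trivial solutions can be the only ones even when $\delta>0$. We show that this cannot happen once $\delta\ge m$.

The theory of $m$-regular maps has mostly concerned local sources. A continuous $m$-regular map from $\CC^n$ with $k=1$ and $m$ prime needs $N\ge n(m-1)+1$ \cite{BCLZ}. Constructions are given in \cite{BJJM,JK}; for $m\le8$ they reach $N=(n-1)(m-1)+mk$. For projective sources, the Schubert argument of \cite[Proposition~1.4]{LLR} gives $N\ge mk+n-1$. For estimates in the related theory of higher order embeddings, see \cite{BS} and \cite[Proposition~1.11]{BDS}.

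Two concrete problems are special cases. The first is Day's problem on the least $r$ for which a smooth $n$-fold has a \emph{skew} embedding in $\PP^r$, meaning one with pairwise disjoint tangent spaces. Day proved $3n\le r\le4n+1$ \cite[Section~2]{Day}. The second asks when the Terracini loci of Ballico and Chiantini \cite{BC} can be empty. The case $N=m(n+1)$ is settled in \cite[Theorem~D]{LLR}.

Section~\ref{sec:tools} collects the topological tools. Section~\ref{sec:regular} treats $m$-regular morphisms from arbitrary projective varieties, and Section~\ref{sec:secant} treats spans of arbitrary dimension. Section~\ref{sec:applications} contains the extremal examples and the applications. Our first result is the following bound.

\begin{theoremA}
Let $X$ be a projective variety of dimension $n\ge1$, with arbitrary singularities, and let $f\colon X\to\Gr(k,V)$ be $m$-regular, where $m\ge2$.
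\begin{enumerate}
\item If $(m,k)\ne(2,1)$, then $\dim V\ge m(n+k-1)$.
\item If $X$ has a connected finite \'etale cover of degree greater than one, for instance if $b_1(X)>0$, then $\dim V\ge m(n+k-1)+1$.
\end{enumerate}
\end{theoremA}

The identity of $\PP^n$ explains the exception in (1). General projection of a sufficiently positive family gives every $X$ an $m$-regular morphism with $\dim V\le m(n+k)$. Hence Theorem~A determines the least ambient dimension of every $X$ up to $m$. For $\dim V=mk$ it recovers the statement of \cite{LLR} that $X$ is a rational curve. For $m=2$ it is a form of the theorems of Barth and of Fulton--Hansen, applied to the swept variety $\bigcup_x\PP(U_x)$; see \cite[Chapter~3]{Laz}.

Our main result extends Theorem~A(1) to every value of $s$.

\begin{theoremB}
Let $X$ be a smooth projective variety of dimension $n\ge1$, and let $f\colon X\to\Gr(k,V)$ be a morphism such that no nonzero vector lies in infinitely many $U_x$. Put $N=\dim V$ and let $k<s<\min\{mk,N\}$. If
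\[
\delta=mn-(mk-s)(N-s)\ \ge\ m,
\]
then there are pairwise distinct $x_1,\dots,x_m\in X$ with $\dim(U_{x_1}+\cdots+U_{x_m})\le s$.
\end{theoremB}

The hypothesis on $f$ says that the dual of the pulled-back tautological subbundle is ample. It holds for every embedding $X\subset\PP(V)$, where $k=1$, and the conclusion is then the existence of an $m$-secant $(s-1)$-plane.

\begin{theoremC}
The preceding bounds are sharp in the following cases.
\begin{enumerate}
\item For every $N\ge4$ there is a K3 surface in $\PP^{N-1}$ which, for all $m$ and all $1<s<\min\{m,N\}$, has $m$ distinct points in an $(s-1)$-plane if and only if $\delta\ge m$.
\item If $k=1$, $s=2$, $m\ge3$, $N\ge n+2$ and $\delta<m$, then some smooth $n$-fold in $\PP^{N-1}$ has no $m$ distinct collinear points.
\item Equality occurs in Theorem~A\textup{(1)} whenever $n\le2$, or $m=2$, or $(m,k)=(3,1)$.
\end{enumerate}
\end{theoremC}

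In (1), $\delta-m$ is the Brill--Noether number of a $g^{m-s}_m$ on a hyperplane section. The K3 examples are known, and come from the method of \cite{LazBN,MOP}. We do not claim sharpness outside the listed cases. We also do not know whether Theorem~B holds for singular $X$ when $s<mk-1$.

\begin{theoremD}
Let $X$ be a projective variety of dimension $n\ge1$ and let $m\ge2$.
\begin{enumerate}
\item If $X\subset\PP^r$ and $r\le3n-2$, then $X$ contains three distinct collinear points. If $X\subset\PP^r$ is smooth of codimension $e\ge1$ and $me\le2r-2$, then it contains $m$ distinct collinear points.
\item An $(m-1)$-very ample vector bundle of rank $k$ on $X$ has at least $m(n+k-1)$ independent sections, unless $(m,k)=(2,1)$.
\item Let $X\subset\PP(V)$ be smooth, let $j\ge1$ and put $\rho=\binom{n+j}{n}$. If the affine $j$-th osculating spaces at any $m$ distinct points span a space of dimension $m\rho$, then $\dim V\ge m(n+\rho-1)$. In particular, some $m$ distinct points have dependent tangent spaces whenever $\dim V<2mn$. The number $2mn$ is optimal for $n\le2$.
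\item A skew embedding of a smooth $X$ in $\PP^r$ has $r\ge4n-1$, and $r\ge4n$ if $b_1(X)>0$.
\end{enumerate}
\end{theoremD}

Both main proofs compare Artin's vanishing theorem with the fact that the configuration space of $m$ points has compactly supported cohomology in some degree at most $m$. The use of a trace to reach an affine variety is taken from \cite{FL}. The half-spaces in Section~\ref{sec:secant} are an elementary form of the Fourier--Sato transform \cite[Section~3.7]{KS}.

\section{Cohomology with compact support}\label{sec:tools}

Cohomology has rational coefficients unless a complex is indicated. All spaces are locally compact and semialgebraic. We write $\Conf_r(X)\subset X^r$ for the set of tuples of pairwise distinct points, and put
\[
\ell(Z)=\min\{j:H^j_c(Z)\ne0\},
\]
with $\ell(Z)=\infty$ if all these groups vanish. If $Z'\subset Z$ is open with closed complement $Z''$, the long exact sequence gives
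\begin{equation}\label{eq:triangle}
\begin{aligned}
\ell(Z)&\ge\min\{\ell(Z'),\ell(Z'')\},\\
\ell(Z')&\ge\min\{\ell(Z),\ell(Z'')+1\},\\
\ell(Z'')&\ge\min\{\ell(Z),\ell(Z')-1\}.
\end{aligned}
\end{equation}
Passing to an oriented bundle with fiber $\RR^d$ raises $\ell$ by $d$. Passing to the Grassmann bundle of a complex vector bundle leaves $\ell$ unchanged. A closed half-space has $\ell=\infty$, and hence so does any space fibered in closed half-spaces.

We use the following facts on the middle perverse $t$-structure; see \cite[Sections~2.2, 4.1 and 4.2]{BBD} and \cite[Section~6.2]{GM}.

\begin{fact}\label{fact:perverse}
\begin{enumerate}
\item \textup{(Artin vanishing.)} If $Z$ is affine and $\mathcal K\in{}^pD^{\ge0}(Z)$, then $H^j_c(Z,\mathcal K)=0$ for $j<0$.
\item The condition ${}^pD^{\ge0}$ is preserved by external products, by $R\pi_*$ for quasi-finite $\pi$, and by $\pi^*[d]$ for $\pi$ smooth of relative dimension $d$.
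\item Let $\pi\colon\widetilde Z\to Z$ be a small resolution: for each $i>0$, the locus of fibers of dimension at least $i$ has codimension greater than $2i$. Then $R\pi_*\QQ[\dim Z]$ is the intersection complex of $Z$. In particular, $\ell(\widetilde Z)\ge\dim Z$ if $Z$ is affine.
\end{enumerate}
\end{fact}

Let $x_1,\dots,x_p\colon Z\to X$ be maps whose values at each point of $Z$ are pairwise distinct. Put
\[
Z^+=\{(z,x)\in Z\times X:x\ne x_i(z)\text{ for }1\le i\le p\}.
\]

\begin{lemma}\label{lem:add}
If $p=0$, then $\ell(Z^+)=\ell(Z)$. If $p=1$, then $\ell(Z)+1\le\ell(Z^+)\le\ell(Z)+2$. If $p\ge2$, then $\ell(Z^+)=\ell(Z)+1$.
\end{lemma}

\begin{proof}
The complement of $Z^+$ in $Z\times X$ consists of $p$ disjoint copies of $Z$. We may assume that $j=\ell(Z)$ is finite. By the K\"unneth formula, $\ell(Z\times X)=j$. Restriction to the complement in degree $j$ is the diagonal map $H_c^j(Z)\to H_c^j(Z)^{\oplus p}$. It is injective for $p\ge1$ and not surjective for $p\ge2$. For $p=1$, restriction in degree $j+2$ is bijective on the summand $H_c^{j+2}(Z)\otimes H^0(X)$. It therefore has a kernel, because $H_c^j(Z)\otimes H^2(X)\ne0$.
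\end{proof}

\section{The bound for \texorpdfstring{$m$}{m}-regular morphisms}\label{sec:regular}

\subsection{Configuration spaces of a singular variety}

For part (1) of Theorem~A put $X_1=X$. For part (2) let $X_1$ be an irreducible component of the given cover. Let $X_1^\nu$ be its normalization, let $Y\subset X_1^\nu$ be the smooth locus, and let $\pi\colon Y\to X$ be the natural quasi-finite map. Put $\cF=R\pi_*\QQ_Y$. This complex has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It lies in degrees $\ge0$, we have $H^0(X,\cF)=\QQ$, and $\cF[n]\in{}^pD^{\ge0}$.
\item The unit and the product of $\cF$ make $\cF^{\otimes a}$ a direct summand of $\cF^{\otimes(a+1)}$ for $a\ge1$.
\item An ample class $h\in H^2(X)$ is nonzero in $H^2(X,\cF)=H^2(Y)$. Indeed, the complement of $Y$ has codimension at least two, so $Y$ contains a complete curve.
\item In part (2), the space $H^0(X,\cF^{\otimes2})=H^0(X_1^\nu\times_XX_1^\nu)$ has dimension at least two.
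\end{enumerate}
To check (d), note that the diagonal is open and closed in $X_1\times_XX_1$. If it were the whole space, then $X_1\to X$ would be finite, unramified and bijective, hence an isomorphism. The connected cover would then have a section, which is impossible.

For a tuple $\ba=(a_1,\dots,a_r)$ of positive integers, put
\[
\sH^j(\ba)=H^j_c\bigl(\Conf_r(X),\cF^{\otimes a_1}\boxtimes\cdots\boxtimes\cF^{\otimes a_r}\bigr),
\]
and let $\ell(\ba)$ be the least $j$ with $\sH^j(\ba)\ne0$. Let $\be_i$ be the $i$-th unit vector. By (b), $\sH^j(\ba)$ is a direct summand of $\sH^j(\ba+\be_i)$. The open inclusion $\Conf_{r+1}(X)\subset\Conf_r(X)\times X$ gives an exact sequence
\begin{equation}\label{eq:conf}
\sH^j(\ba,1)\to\bigl[\sH^*(\ba)\otimes H^*(Y)\bigr]^j\to\bigoplus_{i=1}^r\sH^j(\ba+\be_i)\to\sH^{j+1}(\ba,1).
\end{equation}
If $j\le\ell(\ba)$, its second term is $\sH^j(\ba)$. We write $1^m=(1,\dots,1)$ and $\ell_m=\ell(1^m)$. Let $\tau$ be the transposition of the first two points.

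\begin{lemma}\label{lem:conf}
Let $m\ge2$.
\begin{enumerate}
\item If $\ba$ has $r\ge2$ entries with sum at most $m$, then $\ell_m\le\ell(\ba)+m-r$.
\item We have $\ell_m\le m$. In part \textup{(2)} of Theorem~A we have $\ell_m\le m-1$.
\item If $\ell_m=m\ge3$, then $\tau$ acts trivially on $H^0(X,\cF^{\otimes m})$ and fixes a nonzero vector of $\sH^m(1^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\ba$ be any tuple with at least two entries, and suppose that $j=\ell(\ba+\be_i)$ is finite. Then $j\le\ell(\ba)$. The third term of \eqref{eq:conf} has dimension at least $\dim\sH^j(\ba+\be_i)+\dim\sH^j(\ba)$, which exceeds that of the second. Hence
\[
\ell(\ba,1)\le\ell(\ba+\be_i)+1.
\]
Increasing an entry does not increase $\ell(\ba)$, so in (1) we may assume that the sum is $m$. Now apply the displayed inequality $m-r$ times.

(2) Let $h_1,h_2\in H^2(Y\times Y)$ be the two pullbacks of $h$. By (c), the class $h_1-h_2$ is nonzero. It maps to zero in $H^2(X,\cF^{\otimes2})$, because $h$ comes from $X$. So it lifts to $\sH^2(1,1)$, and $\ell_2\le2$. In part (2), property (d) and \eqref{eq:conf} give $\ell_2\le1$. Apply (1) with $\ba=(1,1)$.

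(3) By (1), $\sH^1(a,1)=0$ for $a\le m-1$. So \eqref{eq:conf} shows that $H^0(X,\cF^{\otimes a})\to H^0(X,\cF^{\otimes(a+1)})$ is surjective for these $a$. Thus $H^0(X,\cF^{\otimes m})$ is spanned by the unit, which $\tau$ fixes.

By (1) and (2) we have $\ell_{m-1}=m-1$. Put $A=\sH^{m-1}(1^{m-1})\ne0$. Take $\tau$-invariants in \eqref{eq:conf} with $\ba=1^{m-1}$ and $j=m-1$. The second term becomes $A^\tau$. In the third term, $\tau$ exchanges the first two summands and preserves the others. Its invariants therefore have dimension at least $\dim A+(m-3)\dim A^\tau$. This exceeds $\dim A^\tau$ if $m\ge4$. It also does so for $m=3$, since $A\ne A^\tau$ by the anti-invariant class $h_1-h_2$. Hence $\sH^m(1^m)^\tau\ne0$.
\end{proof}

\subsection{Proof of Theorem A}

Consider the open set
\[
T=\{(\lambda,x)\in V^\vee\times X^m:\lambda|_{U_{x_i}}\ne0\text{ for all }i\}.
\]
In this proof, all cohomology has coefficients in the pullback of $\cF^{\boxtimes m}$.

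\paragraph{Vanishing.}
Let $\widehat T$ be the variety of triples $(\lambda,x,v)$ with $v_i\in U_{x_i}$ and $\lambda(v_i)=1$ for all $i$. It is a bundle of affine spaces of dimension $m(k-1)$ over $T$. The map $(\lambda,x,v)\mapsto(\lambda,v)\in V^\vee\times V^m$ is proper. It is injective because distinct subspaces $U_x$ meet only in zero. So $\widehat T$ is affine. It is smooth over $X^m$ of relative dimension $N+m(k-1)$, and Fact~\ref{fact:perverse} gives $H_c^j(\widehat T)=0$ for $j<N+m(n+k-1)$. Therefore
\begin{equation}\label{eq:vanT}
H_c^j(T)=0\qquad\text{for }j<N+m(n-k+1).
\end{equation}

\paragraph{Nonvanishing.}
Put $d=2N-m(2k-1)$. We claim that $H_c^{d+\ell_m}(T)\ne0$.

Stratify $X^m$ according to which points coincide. A stratum with $r$ blocks, of sizes $\ba$, is isomorphic to $\Conf_r(X)$. By $m$-regularity, $T$ is a bundle over it with fiber $(\CC^k\setminus0)^r\times\CC^{N-rk}$. The compactly supported cohomology of the fibers forms constant sheaves. It begins with a line in degree $2N-r(2k-1)$. So the cohomology of this part of $T$ begins in degree
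\begin{equation}\label{eq:stratum}
d+(m-r)(2k-1)+\ell(\ba),
\end{equation}
where it is the tensor product of $\sH^{\ell(\ba)}(\ba)$ with that line.

Let $T^\circ$ be the part over $\Conf_m(X)$. Then $H_c^{d+\ell_m}(T^\circ)\ne0$, and we have an exact sequence
\begin{equation}\label{eq:open}
H_c^{d+\ell_m-1}(T\setminus T^\circ)\longrightarrow H_c^{d+\ell_m}(T^\circ)\longrightarrow H_c^{d+\ell_m}(T).
\end{equation}
For $r\ge2$, the number \eqref{eq:stratum} is at least $d+\ell_m$ by Lemma~\ref{lem:conf}(1). For $r=1$ it equals $d+(m-1)(2k-1)$, which is at least $d+\ell_m$ unless $k=1$ and $\ell_m=m$. Outside this case, the first term of \eqref{eq:open} vanishes and the claim follows.

Suppose that $k=1$ and $\ell_m=m$. By Lemma~\ref{lem:conf}(2) we are in part (1) of the theorem, so $m\ge3$. The first term of \eqref{eq:open} injects into the contribution of the small diagonal. This contribution is $H^0(X,\cF^{\otimes m})$, on which $\tau$ acts trivially. Over $\Conf_m(X)$, on the other hand, $\tau$ exchanges two factors $\CC^*$ of the fiber, so it acts by $-1$ on the lowest line. By Lemma~\ref{lem:conf}(3), the middle term of \eqref{eq:open} contains a nonzero anti-invariant class. This class survives in $H_c^{d+m}(T)$, and the claim is proved.

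Comparison with \eqref{eq:vanT} gives $d+\ell_m\ge N+m(n-k+1)$, that is,
\[
N\ge m(n+k)-\ell_m .
\]
Both parts of Theorem~A now follow from Lemma~\ref{lem:conf}(2).\qed

\section{Multisecant spaces of arbitrary dimension}\label{sec:secant}

Throughout this section we assume the hypotheses of Theorem~B. Put
\[
c=mk-s,\qquad g=N-s,\qquad\text{so that}\qquad m(n-1)\ge cg.
\]
If $c=1$, Theorem~B follows from Theorem~A(1), since $s>k$ excludes $(m,k)=(2,1)$. We therefore assume $c\ge2$ and suppose, for a contradiction, that the required points do not exist.

Let $F$ be the bundle on $X^r$ with fibers $F_x=U_{x_1}\oplus\cdots\oplus U_{x_r}$, and let $\sigma_x\colon F_x\to V$ be the summation map. Adding a point cannot decrease the dimension of its kernel. Hence
\begin{equation}\label{eq:hyp}
\dim\ker\sigma_x<c\qquad\text{for all }r\le m\text{ and }x\in\Conf_r(X).
\end{equation}

\subsection{Points inside and outside a subspace}

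Let $Z(p,q)\subset\Gr(s,V)\times X^{p+q}$ consist of the pairs $(\Lambda,x)$ such that $x_1,\dots,x_p$ are pairwise distinct and
\[
U_{x_i}\subset\Lambda\quad(i\le p),\qquad U_{x_i}\not\subset\Lambda\quad(i>p).
\]
No distinctness is imposed on the last $q$ points. Our assumption is that $Z(m,0)$ is empty. The next proposition reduces the problem to spaces that involve no distinctness condition at all.

\begin{proposition}\label{prop:reduction}
Suppose that $\ell(Z(0,q))\ge2q+1$ for $1\le q<m$ and that $\ell(Z(0,m))\ge2m$. Then $Z(m,0)$ is nonempty.
\end{proposition}

\begin{proof}
Form $Z(p,q)^+$ using the first $p$ points. A point whose subspace is not contained in $\Lambda$ is automatically different from these. Hence $Z(p,q)^+$ is the disjoint union of a closed copy of $Z(p+1,q)$ and an open copy of $Z(p,q+1)$. By \eqref{eq:triangle} and Lemma~\ref{lem:add},
\begin{align*}
\ell(Z(1,q))&\ge\min\{\ell(Z(0,q)),\ \ell(Z(0,q+1))-1\},\\
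\ell(Z(p+1,q))&\ge\min\{\ell(Z(p,q))+1,\ \ell(Z(p,q+1))-1\}\qquad(p\ge1).
\end{align*}
Induction on $p$ gives $\ell(Z(p,q))\ge p+2q$ whenever $p,q\ge1$ and $p+q\le m$. In particular, $\ell(Z(p,1))\ge p+2$ for $1\le p<m$. So the restriction
\[
H_c^j(Z(p,0)^+)\longrightarrow H_c^j(Z(p+1,0))
\]
is injective for $j\le p+1$.

The space $Z(1,0)$ is compact and nonempty, so $\ell(Z(1,0))=0$. Lemma~\ref{lem:add} gives $\ell(Z(1,0)^+)\le2$, and hence $\ell(Z(2,0))\le2$. The same lemma then gives $\ell(Z(p,0))\le p$ for all $2\le p\le m$, by induction. In particular, $Z(m,0)$ is nonempty.
\end{proof}

\subsection{Determinantal varieties and traces}

Let $F'$ be a bundle of rank $M$ on $X^r$ and let $0\le b\le\min\{M,N\}$. The variety of maps $\phi\colon V\to F'_x$ of rank at most $b$ has two standard resolutions:
\begin{align*}
\cE_b(F')&=\{(x,R,\phi):R\in\Gr(b,F'_x),\ \phi\in\Hom(V,R)\},\\
\cD_b(F')&=\{(x,\Lambda,\phi):\Lambda\in\Gr(N-b,V),\ \phi\in\Hom(V/\Lambda,F'_x)\}.
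\end{align*}
The locus of rank $b-u$ has codimension $u(M+N-2b+u)$. The fibers over it have dimensions $u(M-b)$ and $u(N-b)$, respectively. Thus $\cE_b(F')$ is small if $M\le N$, and $\cD_b(F')$ is small if $M\ge N$. Both have dimension $rn+b(M+N-b)$.

A map $\phi\colon V\to F_x$ has components $\phi_i\colon V\to U_{x_i}\subset V$. Put $\theta_i=\tr\phi_i$. A superscript ${}^-$ will denote the open subset where $\re\theta_i<0$ for all $i$.

\begin{lemma}\label{lem:artin}
Let $\widetilde\Sigma$ be $\cE_b(F)$ or $\cD_b(F)$, and suppose that this resolution is small. Then $\ell(\widetilde\Sigma^-)\ge\dim\widetilde\Sigma+r$.
\end{lemma}

\begin{proof}
Consider the set of $(x,\phi)$ with $\phi$ of rank at most $b$ and all $\theta_i\ne0$. It maps properly to the affine variety
\[
\Bigl\{(\phi_i)\in\End(V)^r:\prod_i\tr\phi_i\ne0\Bigr\}.
\]
The fibers are finite, because $\phi_i\ne0$ and a nonzero vector lies in only finitely many $U_x$. So this set is affine. By Fact~\ref{fact:perverse}(3), its preimage $\Omega\subset\widetilde\Sigma$ has $\ell(\Omega)\ge\dim\widetilde\Sigma$.

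The torus $(\CC^*)^r$ scales the summands of $F$, and hence the functions $\theta_i$. If $\Omega_1$ is the locus where all $\theta_i=1$, then $\Omega\simeq(\CC^*)^r\times\Omega_1$ and $\widetilde\Sigma^-\simeq\RR^{2r}\times\Omega_1$. Hence $\ell(\widetilde\Sigma^-)=\ell(\Omega)+r$.
\end{proof}

We will also need to remove a summand. Suppose that $F'=F_0\oplus A$, with $A$ of rank $e$. Stratify $\cE_b(F')$ by
\[
\dim(R\cap A)=e-u,\qquad0\le u\le e.
\]
Let $R_0$ and $\phi_0$ be the projections of $R$ and $\phi$ to $F_0$, so that $R_0$ has dimension $b_0=b-e+u$. Given $R\cap A$ and $R_0$, the subspace $R$ is determined by a linear map $R_0\to A/(R\cap A)$. The lifts of $\phi_0$ form an affine space under $\Hom(V,R\cap A)$. This proves the following statement.

\begin{lemma}\label{lem:split}
The stratum indexed by $u$ is an iterated bundle of affine spaces, of total complex dimension $ub_0+(b-b_0)N$, over the Grassmann bundle $\Gr(e-u,A)$ on $\cE_{b_0}(F_0)$. It is empty unless $0\le b_0\le\operatorname{rk}F_0$.
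\end{lemma}

\subsection{The main estimate}

Let $r=p+q$ with $rk\le N$, and let $0\le b\le rk$. Let $\cE_b(p,q)\subset\cE_b(F)$ be the subset where $x_1,\dots,x_p$ are pairwise distinct and
\[
\re\theta_i\ge0\quad(i\le p),\qquad\re\theta_i<0\quad(i>p).
\]
Put
\[
L_b(p,q)=\ell(\cE_b(p,q))-2bN.
\]
Since $\cE_b(0,r)=\cE_b(F)^-$, Lemma~\ref{lem:artin} gives
\begin{equation}\label{eq:lef}
L_b(0,r)\ge r(n+1)-b(N-rk+b).
\end{equation}
At the opposite extreme, $\cE_b(r,0)$ detects linear relations among distinct points.

\begin{lemma}\label{lem:relations}
We have $L_b(r,0)\ge0$. If $r\le m$ and $b\ge c$, then $L_b(r,0)=\infty$.
\end{lemma}

\begin{proof}
Fix $x\in\Conf_r(X)$ and put $P=\RR_{>0}^r$, acting on $F_x$ by scaling the summands. Consider
\[
I=\Bigl\{(R,\phi,w)\in\cE_b(F)_x\times P:\sum_iw_i\re\theta_i\ge0\Bigr\}.
\]
It contains the closed subset $I_1=\cE_b(r,0)_x\times P$. The fibers of $I\setminus I_1$ over the pairs $(R,\phi)$ are empty or homeomorphic to closed half-spaces. So $H_c^*(I)\simeq H_c^*(I_1)$.

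The linear form $\phi\mapsto\sum_iw_i\theta_i=\tr(\sigma_xw\phi)$ vanishes on $\Hom(V,R)$ exactly when $wR\subset\ker\sigma_x$. Let $I_2\subset I$ be the closed subset where this holds. The fibers of $I\setminus I_2$ over the pairs $(R,w)$ are closed half-spaces. So $H_c^*(I)\simeq H_c^*(I_2)$.

Finally, $I_2$ is the product of $P$ with a complex vector bundle of rank $bN$ over $\Gr(b,\ker\sigma_x)$. Therefore
\[
H_c^j(\cE_b(r,0)_x)\simeq H^{j-2bN}(\Gr(b,\ker\sigma_x)).
\]
Both assertions follow from the Leray spectral sequence over $\Conf_r(X)$ and from \eqref{eq:hyp}.
\end{proof}

Put $\epsilon(0)=0$ and $\epsilon(p)=1$ for $p\ge1$. For $p+q=r-1$, define
\[
K_b(p,q)=\epsilon(p)+\min_u\{L_{b_0}(p,q)+2ub_0\},\qquad b_0=b-k+u,
\]
where $u$ runs over the integers with $0\le u\le k$ and $0\le b_0\le(r-1)k$.

\begin{lemma}\label{lem:recursion}
For $p+q=r-1$ we have
\begin{align}
L_b(p+1,q)&\ge\min\{K_b(p,q),\ L_b(p,q+1)-1\},\label{eq:forward}\\
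L_b(p,q+1)&\ge\min\{K_b(p,q),\ L_b(p+1,q)+1\}.\label{eq:backward}
\end{align}
\end{lemma}

\begin{proof}
Define $W$ in the same way as $\cE_b(p+1,q)$, but with no condition on $\theta_{p+1}$. Apply Lemma~\ref{lem:split} with $A=U_{x_{p+1}}$. The strata of $W$ are iterated affine bundles over Grassmann bundles over the spaces $\cE_{b_0}(p,q)^+$. By Lemma~\ref{lem:add},
\[
\ell(W)-2bN\ge K_b(p,q).
\]
The closed subset of $W$ where $\re\theta_{p+1}\ge0$ is $\cE_b(p+1,q)$. Its open complement is obtained from $\cE_b(p,q+1)$ by removing the disjoint closed sets
\[
W_i=\cE_b(p,q+1)\cap\{x_i=x_{p+1}\},\qquad1\le i\le p.
\]
By \eqref{eq:triangle}, it suffices to show that $H_c^*(W_i)=0$.

When $x_i=x_{p+1}$, the group $\CC$ acts on $F_x$ by $v_i\mapsto v_i+zv_{p+1}$. This replaces $\theta_i$ by $\theta_i+z\theta_{p+1}$ and fixes the other traces. Since $\theta_{p+1}\ne0$ on $W_i$, we obtain a homeomorphism
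\[
W_i\simeq(W_i\cap\{\theta_i=0\})\times\{\theta\in\CC:\re\theta\ge0\}.
\]
The second factor is a closed half-plane, so $H_c^*(W_i)=0$.
\end{proof}

For $t\ge1$, define
\[
\beta(0,t)=0,\qquad\beta(1,t)=2t-1,\qquad\beta(b,t)=2(b-1)t+1\quad(b\ge2).
\]
Then
\begin{equation}\label{eq:beta}
bt\le\beta(b,t)\le2bt-1\qquad(b\ge1).
\end{equation}

\begin{proposition}\label{prop:estimate}
Let $r=p+q\le m$, with $rk\le N$ and $0\le b\le rk$. Suppose that $t=s-rk+b$ is at least $1$. Then
\[
L_b(p,q)\ge p+2q-\beta(b,t)-\epsilon(p).
\]
\end{proposition}

\begin{proof}
If $b=0$, then $\cE_0(p,q)$ is empty for $q>0$ and equals $\Conf_p(X)$ for $q=0$. The assertion then follows from Lemma~\ref{lem:add}. We now assume $b\ge1$, write $\beta=\beta(b,t)$, and use induction on $r$.

In the definition of $K_b$, the term indexed by $u$ involves $r-1$ points, and its parameter is $t+u$. We have
\[
\beta(b_0,t+u)-2ub_0=
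\begin{cases}
0,&b_0=0,\\
2t-1,&b_0=1,\\
2(b_0-1)t+1-2u,&b_0\ge2.
\end{cases}
\]
Here $b_0\le b$ and $(b-b_0)+u=k\ge1$. So this number is at most $\beta$, and it is at most $\beta-2$ if $b\ge2$. The induction hypothesis gives, for $p+q=r-1$,
\begin{equation}\label{eq:K}
K_b(p,q)\ge p+2q-\beta,\qquad\text{and}\qquad K_b(p,q)\ge p+2q-\beta+2\ \text{ if }b\ge2.
\end{equation}
By \eqref{eq:forward} and induction on $p$, it is therefore enough to prove
\begin{equation}\label{eq:goal}
L_b(0,r)\ge2r-\beta.
\end{equation}

We first record a numerical observation. If $bm>cr$, multiplication by $k$ gives $b(s+c)>c(s-t+b)$, and hence $bt>(c-b)(s-t)$. Since $s-t=rk-b\ge0$, we obtain
\begin{equation}\label{eq:slope}
bm>cr\ \text{ and }\ b<c\quad\Longrightarrow\quad r\le rk\le bt+b-1.
\end{equation}
There are three cases.

\emph{Case 1: $bm\le cr$.} Then $r(n-1)\ge rcg/m\ge bg$. Since $N-rk+b=g+t$, inequality \eqref{eq:lef} gives $L_b(0,r)\ge2r-bt$. Now \eqref{eq:goal} follows from \eqref{eq:beta}.

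\emph{Case 2: $bm>cr$ and $b\ge2$.} We claim that $L_b(r,0)\ge r-\beta$. If $b\ge c$, the left side is infinite by Lemma~\ref{lem:relations}. If $b<c$, the left side is nonnegative, while \eqref{eq:slope} gives
\[
\beta-r\ge\beta-(bt+b-1)=(b-2)(t-1)\ge0.
\]
This proves the claim. By \eqref{eq:backward} and the second inequality in \eqref{eq:K}, descending induction on $p$ now gives $L_b(p,q)\ge p+2q-\beta$ whenever $p+q=r$. The case $p=0$ is \eqref{eq:goal}.

\emph{Case 3: $bm>cr$ and $b=1$.} Since $c\ge2$, \eqref{eq:slope} gives $t\ge r$. If $r=1$, we also have $t=s-k+1\ge2$. In all cases $\beta=2t-1\ge r+1$, so it suffices to show that $L_1(0,r)\ge r-1$.

Lemma~\ref{lem:relations} and \eqref{eq:backward} give $L_{b'}(p,q)\ge q$ for every $b'$ and every $p\ge1$, by induction on $q$. One more application of \eqref{eq:backward} gives
\[
L_1(0,r)\ge\min\{K_1(0,r-1),\ r\}.
\]
We have $K_1(0,0)=0$. For $r\ge2$ the space $\cE_0(0,r-1)$ is empty, so $K_1(0,r-1)=L_1(0,r-1)+2k$. Induction on $r$ gives $L_1(0,r)\ge r-1$.
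\end{proof}

\subsection{Proof of Theorem B}

We verify the hypotheses of Proposition~\ref{prop:reduction}. Put $\delta_q=qn-(qk-s)g$. The function $\delta_q-q$ is affine in $q$, positive at $q=0$, and nonnegative at $q=m$. Hence $\delta_q\ge q+1$ for $q<m$. It therefore suffices to prove
\begin{equation}\label{eq:final}
\ell(Z(0,q))\ge\min\{\delta_q+q,\ 2q+1\}\qquad(1\le q\le m).
\end{equation}

On $X^q$ consider the bundle $F'=F\oplus\CC^e$, where $e=\max\{0,N-qk\}$. Its rank is $M=\max\{N,qk\}$. We define the traces $\theta_i$ using the projection $F'\to F$. For $\Lambda\in\Gr(s,V)$, the trace $\theta_i$ is a linear form on the summand $\Hom(V/\Lambda,U_{x_i})$. It is zero exactly when $U_{x_i}\subset\Lambda$. Thus $\cD_g(F')^-$ is an oriented bundle over $Z(0,q)$ with fiber $\RR^{2gM}$, and
\[
\ell(Z(0,q))=\ell(\cD_g(F')^-)-2gM.
\]

Suppose that $qk\ge N$. Then $F'=F$ and $\cD_g(F)$ is small. Lemma~\ref{lem:artin} gives
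\[
\ell(Z(0,q))\ge qn+g(M+s)+q-2gM=\delta_q+q.
\]

Suppose that $qk<N$. Then $M=N$, so $\cD_g(F')$ and $\cE_g(F')$ are two small resolutions of the same variety. By Fact~\ref{fact:perverse}(3), the direct images of their constant sheaves are isomorphic. Restricting to the open set where all $\re\theta_i<0$, we get
\[
\ell(\cD_g(F')^-)=\ell(\cE_g(F')^-).
\]
Apply Lemma~\ref{lem:split} with $A=\CC^e$, writing $t$ for the index $u$. It gives
\[
\ell(Z(0,q))\ge\min_t\{L_b(0,q)+2bt\},\qquad b=g-e+t=qk-s+t,
\]
where $0\le t\le e$ and $0\le b\le qk$. A term with $b=0$ is infinite. The term with $t=0$, if it occurs, is at least $\delta_q+q$ by \eqref{eq:lef}. A term with $b,t\ge1$ is at least
\[
2q-\beta(b,t)+2bt\ge2q+1,
\]
by Proposition~\ref{prop:estimate} and \eqref{eq:beta}.

This proves \eqref{eq:final}. By Proposition~\ref{prop:reduction}, $Z(m,0)$ is nonempty, which contradicts our assumption.\qed

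\section{Extremal examples and geometric applications}\label{sec:applications}

\subsection{Sharpness}

Let $X$ be a K3 surface with $\Pic X=\mathbb ZH$ and $H$ ample. Such surfaces exist for every positive even value of $H^2$, and $H$ is very ample if $H^2\ge4$. A sheaf of rank $k$ with first Chern class $H$ has Mukai vector $v=(k,H,\chi-k)$, and $v^2=H^2-2k(\chi-k)$. A slope-stable sheaf satisfies $v^2\ge-2$. Conversely, every such vector with $k\ge1$ and $v^2=-2$ belongs to a slope-stable vector bundle. For these facts see \cite{Huy}, in particular Chapter~10.

The following lemma is standard; compare \cite{LazBN} and \cite[Proposition~2.2]{MOP}.

\begin{lemma}\label{lem:k3}
Let $\mathcal A$ be a slope-stable torsion-free sheaf of rank $k$ on $X$, with $c_1(\mathcal A)=H$ and $h^1(\mathcal A)\ge c$. Then
\[
H^2+2\ge2(k+c)(\chi(\mathcal A)-k+c).
\]
\end{lemma}

\begin{proof}
By Serre duality there are $c$ independent classes in $\operatorname{Ext}^1(\mathcal A,\OO_X)$. They define an extension $0\to\OO_X^c\to\mathcal B\to\mathcal A\to0$.

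If $\mathcal B$ is not slope-stable, it has a slope-stable torsion-free quotient $\mathcal Q$ of degree at most zero, because $H$ generates $\Pic X$. Since $\Hom(\mathcal A,\mathcal Q)=0$, the map $\OO_X^c\to\mathcal Q$ is nonzero. Stability then forces $\mathcal Q\simeq\OO_X$. So a nontrivial combination of the extension classes vanishes, a contradiction. Hence $\mathcal B$ is slope-stable, and the assertion is the inequality $v(\mathcal B)^2\ge-2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) Take $H^2=2N-4$, so that $h^0(H)=N$. Let $Z$ be a subscheme of length $m$ contained in an $(s-1)$-plane, and put $c=m-s$. Then $h^1(\mathcal I_Z(H))\ge c$ and $\chi(\mathcal I_Z(H))=N-m$. Lemma~\ref{lem:k3} gives
\[
N-1\ge(c+1)(N-s-1).
\]
This is equivalent to $m\ge c(N-s)$, that is, to $\delta\ge m$. The converse is Theorem~B.

(2) Put $e=N-1-n$. The inequality $\delta<m$ is equivalent to $me>2(N-2)$. A line imposes $m$ conditions on a form of degree $m-1$. Hence a general complete intersection of $e$ hypersurfaces of that degree contains no line. By B\'ezout's theorem, it has no $m$ collinear points.

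(3) For $n=1$, take the direct sum of $k$ rational normal curves of degree $m-1$. For $(m,k)=(3,1)$, apply (2) with $N=3n$.

For $m=2$ and $k\ge2$, take $X=\PP^n$ and $U_{[v]}=v\otimes\CC^k\subset\CC^{n+1}\otimes\CC^k$. Every sum $U_x+U_y$ lies in the cone of matrices of rank at most two, which has dimension $2(n+k-1)$. A general subspace of that codimension meets the cone only in zero. The quotient by this subspace gives the required morphism.

For $n=2$, put $N=m(k+1)$ and take $H^2=2k(N-k)-2$. Let $E$ be a slope-stable bundle with Mukai vector $(k,H,N-k)$. Stability gives $h^2(E)=0$ and Lemma~\ref{lem:k3} gives $h^1(E)=0$, so $h^0(E)=N$. Suppose that evaluation of $H^0(E)$ at some $m$ distinct points is not surjective. A nonzero linear form vanishing on the image defines a quotient $E\to\OO_Z$, with $Z$ a subset of these points. Its kernel $\mathcal A$ is slope-stable, with $h^1(\mathcal A)\ge1$ and $\chi(\mathcal A)\ge N-m$. Lemma~\ref{lem:k3} gives
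\[
k(N-k)\ge(k+1)(N-m-k+1),
\]
that is, $N\le m(k+1)-1$. This is false. Hence $E$ defines an $m$-regular morphism to $\Gr(k,H^0(E)^\vee)$.
\end{proof}

\subsection{Proof of Theorem D}

\paragraph{Multisecant lines.}
If $X\subset\PP^r$ has no three distinct collinear points, the inclusion is $3$-regular. Theorem~A then gives $r+1\ge3n$. The second assertion of (1) is trivial for $m=2$. For $m\ge3$, apply Theorem~B with $k=1$, $s=2$ and $N=r+1$. In this case $\delta-m=2r-2-me$.

\paragraph{Higher order embeddings.}
By definition, the sections of an $(m-1)$-very ample bundle $E$ surject onto $H^0(E|_Z)$ for every subscheme $Z$ of length $m$. So $x\mapsto E_x^\vee\subset H^0(E)^\vee$ is $m$-regular, and (2) follows from Theorem~A.

\paragraph{Terracini loci.}
Under the hypothesis of (3), every $j$-th osculating space has the maximal dimension $\rho$. These spaces therefore define an $m$-regular morphism $X\to\Gr(\rho,V)$. Theorem~A gives $\dim V\ge m(n+\rho-1)$, which is $2mn$ for $j=1$.

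The rational normal curve of degree $2m-1$ attains this bound for $n=1$. For $n=2$, take the K3 surface of Theorem~C(1) with $N=4m$. A relation among the affine tangent spaces at $m$ distinct points would give a linearly dependent subscheme of length $m'\le2m$. The proof of Theorem~C(1) applies to subschemes, and with $c=1$ it would give $m'\ge N-m'+1$. This is impossible.

\paragraph{Skew embeddings.}
An embedding $X\subset\PP^r$ is skew exactly when its Gauss map to $\Gr(n+1,\CC^{r+1})$ is $2$-regular. Theorem~A gives $r+1\ge4n$, and $r+1\ge4n+1$ if $b_1(X)>0$. Together with Day's upper bound, this shows that the least such $r$ is always one of $4n-1$, $4n$ and $4n+1$.\qed

\end{document}
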